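\documentclass[letterpaper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}

\title{A short proof of the minimax rate for heteroskedasticity testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In fixed design regression with an $\alpha$-H\"older mean and a $\beta$-H\"older variance function, Kotekal and Kundu showed that the squared minimax separation rate for testing homoskedasticity is $n^{-4\alpha}+n^{-4\beta/(4\beta+1)}+n^{-2\beta}$ when $\alpha>0$ and $0<\beta<1/2$. We give a short, self-contained proof. The test statistic is the inner product of two independent projection estimators. Its bias is bounded by the Cauchy--Schwarz inequality and its variance by a single conditioning step. The lower bound follows from two elementary constructions. The argument works for every $\beta>0$, which confirms a conjecture of Kotekal and Kundu. With little extra work it also gives their rates for heteroskedasticity measured at the design points.
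\end{abstract}

\section{Introduction}

Suppose that we observe
\begin{equation}\label{model}
Y_i=f(x_i)+V^{1/2}(x_i)\,\xi_i,\qquad x_i=\frac in,\qquad i=0,\dots,n,
\end{equation}
where neither the mean function $f$ nor the variance function $V$ is known. The $\xi_i$ are i.i.d.\ with $E\xi_i=0$, $E\xi_i^2=1$ and $E\xi_i^4\le C_\xi$, for a fixed $C_\xi\ge4$. The task is to decide whether $V$ is constant.

We use the minimax formulation of Kotekal and Kundu \cite{KK}. For $\gamma\ge0$ and $\ell=\lfloor\gamma\rfloor$, let $\cH_\gamma(M)$ consist of the $\ell$ times differentiable functions $g$ on $[0,1]$ with
\[
\max_{0\le k\le\ell}\|g^{(k)}\|_\infty\le M,\qquad |g^{(\ell)}(x)-g^{(\ell)}(y)|\le M|x-y|^{\gamma-\ell}\quad\text{for all }x\ne y.
\]
Such a function satisfies $|g(x)-g(y)|\le M|x-y|^{\gamma\wedge1}$. Fix $M\ge2$ and abbreviate $\cH_\gamma=\cH_\gamma(M)$. With $\bar V=\int_0^1V$ and $\Delta(V)=\|V-\bar V\|_2$, the hypotheses are
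\begin{align}
H_0&:\ f\in\cH_\alpha,\quad V\equiv\sigma^2\text{ for some }\sigma^2\in[0,M],\label{H0}\\
H_1&:\ f\in\cH_\alpha,\quad V\in\cH_\beta,\quad V\ge0,\quad \Delta(V)\ge\varepsilon.\label{H1}
\end{align}
The minimax risk over tests $\varphi$ is
\[
\cR(\varepsilon)=\inf_\varphi\Big\{\sup_{H_0}P\{\varphi=1\}+\sup_{H_1}P\{\varphi=0\}\Big\},
\]
where a supremum over the empty set is zero. It is nonincreasing in $\varepsilon$. We speak of \emph{Gaussian noise} if $\xi_i\sim N(0,1)$, and of \emph{unknown noise} if both suprema also range over all noise laws allowed in (\ref{model}).

\begin{definition}
A sequence $\varepsilon^*=\varepsilon^*_n$ is the minimax separation rate if for every $\eta\in(0,1)$ there are $c_\eta,C_\eta>0$, independent of $n$, with $\cR(C_\eta\varepsilon^*)\le\eta$ and $\cR(c_\eta\varepsilon^*)\ge1-\eta$.
\end{definition}

\subsection{Related work}

Tests of homoskedasticity built from squared differences of neighboring responses were developed by Dette and Munk \cite{DM} and Dette \cite{Dette}. Wang, Brown, Cai and Levine \cite{WBCL} found the minimax rate for estimating $V$. They showed by moment matching that the unknown mean costs $n^{-4\alpha}$ in squared error. Recently, Brutsche and Riepl \cite{BR} obtained sharp results for testing constant volatility, in a Gaussian model without drift and with separation in a supremum norm.

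The closest work is \cite{KK}, where the rate for (\ref{H0})--(\ref{H1}) is determined for $\beta<1/2$. We know of no other proof of that theorem. Its upper bound uses a quadratic form in overlapping squared differences, with a kernel that is deleted near the diagonal and renormalized. The bias analysis adapts a convolution argument of Gin\'e and Nickl \cite{GN} and needs a discrete lemma passing from second differences to H\"older continuity. The variance is a fourfold sum of covariances, treated case by case according to how the indices overlap. Boundary effects obstruct the range $\beta\ge1/2$, where the same rate is conjectured \cite[Section 6]{KK}. The lower bound uses a separate construction for each of the three terms.

Our tools are classical. Projection estimators of quadratic functionals appear in \cite{Laurent}. Multiplying two independent estimates to avoid an unknown diagonal term is a standard device; see, for example, \cite[Section 4]{Gutzeit}. Our lower bounds shorten those of \cite{KK} and rest on the same ideas, namely the moment matching of \cite{WBCL} and Ingster's prior of bumps with random signs \cite{IS,APS}.

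\subsection{Main contributions}

We give a short proof of the following theorem. For $\beta<1/2$ it is the main theorem of \cite{KK}, and for $\beta\ge1/2$ it is the conjecture made there.

\begin{theorem}\label{thm:main}
Let $\alpha,\beta>0$. For both Gaussian and unknown noise, the minimax separation rate for (\ref{H0})--(\ref{H1}) is
\begin{equation}\label{rate}
\zeta=n^{-2\alpha}+n^{-\frac{2\beta}{4\beta+1}}+n^{-\beta}.
\end{equation}
\end{theorem}

Three observations shorten the upper bound. First, disjoint differences give two independent pilot estimates of $V$, each with independent pieces, so there are no covariances to enumerate. Second, these estimates can be viewed as step functions and projected in $L^2[0,1]$. One projection then both smooths and centers, and no kernel or boundary correction is needed. Third, a test can afford a bias of order $\zeta\Delta(V)$ in estimating $\Delta(V)^2$, so the Cauchy--Schwarz inequality replaces the convolution argument.

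In the lower bound, a linear variance function and a finite Taylor expansion give the term $n^{-2\alpha}$, and a single prior gives the other two terms. No result from the cited papers is assumed.

Theorem \ref{thm:main} is proved in Section \ref{sec:smooth} and Appendices \ref{app:upper} and \ref{app:lower}. Section \ref{sec:design} and Appendix \ref{app:design} are not needed for it. They recover the other minimax rates of \cite{KK}.

\subsection*{Notation}

The inner product and norm of $L^2[0,1]$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$. We write $a\lesssim b$, or $a=O(b)$, if $|a|\le Cb$ for a constant $C$ depending only on $\alpha,\beta,M,C_\xi$. The symbols $\vee$ and $\wedge$ stand for maximum and minimum. For probability measures, $d_{TV}(P,Q)=\sup_F|P(F)-Q(F)|$ and $\chi^2(Q,P)=\int(dQ/dP)^2\,dP-1$. By Cauchy--Schwarz, $d_{TV}^2\le\chi^2$.

\section{Smooth variance function}\label{sec:smooth}

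Throughout this section $\alpha,\beta>0$, and $\zeta$ is given by (\ref{rate}).

\subsection{Upper bound}

We may assume $n\ge3$. Otherwise $\zeta\ge2^{-\beta}$, and since $\Delta(V)\le M$ the alternative at separation $C\zeta$ is empty for a large constant $C$.

Let $N=\lfloor(n+1)/4\rfloor$ and $I_k=[k/N,(k+1)/N)$ for $0\le k<N$. Define two random step functions by
\[
A(x)=\tfrac12(Y_{4k+1}-Y_{4k})^2,\qquad B(x)=\tfrac12(Y_{4k+3}-Y_{4k+2})^2,\qquad x\in I_k.
\]
No observation is used twice, so their $2N$ heights are independent. Next divide $[0,1]$ into
\begin{equation}\label{def:m}
m=\big\lceil n^{2/(4\beta+1)}\big\rceil
\end{equation}
equal cells. These need not align with the $I_k$, and $m>n$ is allowed. Let $\mathcal S$ be the space of functions that have integral zero and are polynomials of degree at most $\lfloor\beta\rfloor$ on each cell. Let $\Pi$ be the orthogonal projection of $L^2[0,1]$ onto $\mathcal S$. The test statistic is
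\[
\hat T=\langle\Pi A,\Pi B\rangle.
\]
Each of its two factors is nearly unbiased for $V-\bar V$.

\begin{proposition}\label{prop:bias}
Let $f\in\cH_\alpha$ and $0\le V\in\cH_\beta$, and put $a(x)=EA(x)$ and $b(x)=EB(x)$. Then
\[
\|\Pi a-(V-\bar V)\|_2+\|\Pi b-(V-\bar V)\|_2\lesssim\zeta.
\]
\end{proposition}

\begin{proof}
For $x\in I_k$,
\[
a(x)=\tfrac12\big(V(x_{4k})+V(x_{4k+1})\big)+\tfrac12\big(f(x_{4k+1})-f(x_{4k})\big)^2.
\]
Since $|4N-n|\le2$, the points $x_{4k},\dots,x_{4k+3}$ lie within $O(1/n)$ of $x$. Hence
\[
\|\Pi a-\Pi V\|_2\le\|a-V\|_2\lesssim n^{-(\beta\wedge1)}+n^{-2(\alpha\wedge1)}\lesssim\zeta.
\]
Taylor expansion of $V$ to degree $\lfloor\beta\rfloor$ on each cell gives a piecewise polynomial $p$ with $\|p-V\|_2\le Mm^{-\beta}\le M\zeta$. Now $\Pi V=\Pi(V-\bar V)$ is the point of $\mathcal S$ closest to $V-\bar V$, and $p-\bar p\in\mathcal S$. Therefore
\[
\|\Pi V-(V-\bar V)\|_2\le\|(p-\bar p)-(V-\bar V)\|_2\le\|p-V\|_2\le M\zeta.
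\]
The last two displays prove the claim for $a$, and the same argument applies to $b$.
\end{proof}

Independence turns this into a bound on the error of $\hat T$.

\begin{proposition}\label{prop:mse}
There is $L=L(\alpha,\beta,M,C_\xi)$ such that, for all $f\in\cH_\alpha$, all $0\le V\in\cH_\beta$ and every noise law allowed in (\ref{model}),
\[
E\big(\hat T-\Delta(V)^2\big)^2\le L\zeta^2\big(\Delta(V)^2+\zeta^2\big).
\]
\end{proposition}

\begin{remark}
For large $\Delta(V)$ this is cruder than the bound in \cite{KK}, which concerns a different statistic and target and has $\Delta(V)^2/n$ in place of $\zeta^2\Delta(V)^2$. The difference is irrelevant for testing. Under the alternative, the error only has to be a small fraction of $\Delta(V)^2$.
\end{remark}

Markov's inequality now gives the upper half of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:upper}
Let $\eta\in(0,1)$, $C_\eta=1\vee4\sqrt{L/\eta}$ and $\varepsilon=C_\eta\zeta$. The test that rejects when $\hat T>\varepsilon^2/2$ has both error probabilities at most $\eta/2$, uniformly over (\ref{H0})--(\ref{H1}) and over the noise law. In particular, $\cR(C_\eta\zeta)\le\eta$.
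\end{theorem}

Proposition \ref{prop:mse} and Theorem \ref{thm:upper} are proved in Appendix \ref{app:upper}.

\subsection{Lower bound}

It suffices to treat Gaussian noise. The first obstruction to testing is that a rough mean can imitate extra variance.

\begin{proposition}\label{prop:mean}
For every $\eta\in(0,1)$ there is $c_\eta>0$ such that $\cR(c_\eta n^{-2\alpha})\ge1-\eta$ for all $n\ge1$.
\end{proposition}

The alternative used is $V(x)=1+\theta^2x$, with $\theta$ a small multiple of $n^{-\alpha}$. It amounts to adding an independent $N(0,\theta^2x_i)$ variable to each homoskedastic response. As in \cite{WBCL}, these variables can be exchanged for bounded ones with many of the same moments, and the bounded ones can be absorbed into $f$.

The second obstruction is present even if $f$ is known to vanish.

\begin{proposition}\label{prop:var}
For every $\eta\in(0,1)$ there is $c_\eta>0$ such that $\cR\big(c_\eta(n^{-\frac{2\beta}{4\beta+1}}+n^{-\beta})\big)\ge1-\eta$ for all $n\ge1$.
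\end{proposition}

Here $V\equiv1$ is perturbed by $m\wedge n$ bumps with random signs. If there are $n$ bumps, they fit between the design points. Otherwise they are too small to be detected.

Both propositions are proved in Appendix \ref{app:lower}. One of their two rates is at least $\zeta/2$, so together they give the lower half of Theorem \ref{thm:main}.

\section{Heteroskedasticity across the design}\label{sec:design}

Kotekal and Kundu also study the problem in which $\Delta(V)$ in (\ref{H1}) is replaced by
\[
\Delta_n(V)=\min_{t\in\R}\Big(\frac1{n+1}\sum_{i=0}^n\big(V(x_i)-t\big)^2\Big)^{1/2}.
\]
Here we allow $\beta=0$. This only requires $0\le V\le M$, so it describes an arbitrary variance profile. The next result is due to \cite{KK} for $\beta<1/2$.

\begin{theorem}\label{thm:design}
Let $\alpha>0$ and $\beta\ge0$, and measure separation by $\Delta_n$. The minimax separation rate is $\zeta$ for unknown noise and
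\[
n^{-2\alpha}+n^{-\left(\frac14\vee\frac{2\beta}{4\beta+1}\right)}
\]
for Gaussian noise. For each $\eta$, the risk bounds hold for all sufficiently large $n$.
\end{theorem}

Most cases follow from Section \ref{sec:smooth}, because $\Delta_n$ is close to $\Delta$. The only additional test is a kurtosis test for Gaussian noise and $\beta<1/4$. The proof is in Appendix \ref{app:design}.

\section{Discussion}

The restriction $\beta<1/2$ in \cite{KK} comes from the method and not from the testing problem. In our upper bound, the smoothness of $V$ enters only through $\|a-V\|_2$, $\|b-V\|_2$ and the distance from $V-\bar V$ to $\mathcal S$. Using disjoint differences costs nothing in the rate, though it may well cost in the constants, which we have not tried to optimize.

Our threshold depends on $\alpha$, and \cite[Section 4]{KK} shows that adaptation to $\alpha$ is impossible. The reason is visible in the proof of Proposition \ref{prop:mean}. The alternative there has $f\equiv0$, so the bound $n^{-2\alpha}$ persists however smooth the mean is assumed to be under $H_1$.

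\appendix

\section{Upper bound}\label{app:upper}

\begin{proof}[Proof of Proposition \ref{prop:mse}]
Write $\Delta=\Delta(V)$.

\medskip\noindent\textbf{Bias.}
By independence, $E\hat T=\langle\Pi a,\Pi b\rangle$. By Proposition \ref{prop:bias}, both $\Pi a$ and $\Pi b$ lie within $O(\zeta)$ of $V-\bar V$, whose norm is $\Delta$. The Cauchy--Schwarz and triangle inequalities give
\begin{equation}\label{eq:bias}
|E\hat T-\Delta^2|\lesssim\zeta\Delta+\zeta^2,\qquad \|\Pi a\|_2^2+\|\Pi b\|_2^2\lesssim\Delta^2+\zeta^2.
\end{equation}

\noindent\textbf{Variance.}
The heights $A_k$ of $A$ are independent, and $\Var(A_k)\lesssim1$ because $EY_i^4\lesssim1$. Hence there is $\tau\lesssim1/n$ such that, for every fixed $g\in L^2[0,1]$,
\begin{equation}\label{eq:linear}
\Var\langle A,g\rangle=\sum_k\Var(A_k)\Big(\int_{I_k}g\Big)^2\le\sum_k\frac{\Var(A_k)}N\int_{I_k}g^2\le\tau\|g\|_2^2,
\end{equation}
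and likewise for $B$. Summing over an orthonormal basis of $\mathcal S$ yields $E\|\Pi B\|_2^2\le\|\Pi b\|_2^2+\tau\dim\mathcal S$. Since $\hat T=\langle A,\Pi B\rangle$ and $E(\hat T\mid B)=\langle B,\Pi a\rangle$, two applications of (\ref{eq:linear}) give
\begin{align*}
\Var\hat T&=E\Var(\hat T\mid B)+\Var E(\hat T\mid B)\\
&\le\tau E\|\Pi B\|_2^2+\tau\|\Pi a\|_2^2
\le\tau\big(\|\Pi a\|_2^2+\|\Pi b\|_2^2\big)+\tau^2\dim\mathcal S.
\end{align*}
Finally, $\tau\lesssim1/n\le\zeta^2$ and $\tau^2\dim\mathcal S\lesssim m/n^2\le2n^{-8\beta/(4\beta+1)}\le2\zeta^4$. By (\ref{eq:bias}), the variance and the squared bias are both $O(\zeta^2(\Delta^2+\zeta^2))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Put $D=\Delta(V)\vee\varepsilon$, so that $D\ge C_\eta\zeta\ge\zeta$. Under either hypothesis, a wrong decision forces $|\hat T-\Delta(V)^2|\ge D^2/2$. By Markov's inequality and Proposition \ref{prop:mse}, this has probability at most
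\[
\frac{L\zeta^2\cdot2D^2}{D^4/4}\le\frac{8L}{C_\eta^2}\le\frac\eta2.\qedhere
\]
\end{proof}

\section{Lower bounds}\label{app:lower}

Let $Q_0$ and $Q_1$ be the laws of the data when the parameters are drawn from priors on $H_0$ and $H_1$. A supremum is at least an average, so
\begin{equation}\label{eq:lecam}
\cR(\varepsilon)\ge1-d_{TV}(Q_0,Q_1).
\end{equation}
Fix a smooth function $\psi$ with compact support in $(-\frac12,\frac12)$ such that $|\psi|\le1$, $\psi(0)=1$ and $\int_\R\psi=0$. A narrow bump at the origin minus a disjoint translate of it will do. Both priors use the following standard fact (cf.\ \cite{APS}).

\begin{lemma}\label{lem:bump}
For each $\gamma\ge0$ there is $c(\gamma)>0$ with the following property. If $J\ge1$, $t\in\R$ and $|a_j|\le c(\gamma)J^{-\gamma}$ for all integers $j$, then $g(x)=\sum_ja_j\psi(Jx-j+t)$ lies in $\cH_\gamma(1)$. In particular, $0\le1+g\in\cH_\gamma$.
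\end{lemma}

\begin{proof}
Let $\ell=\lfloor\gamma\rfloor$. The summands have disjoint supports, so for small $c(\gamma)$ we have $\|g^{(k)}\|_\infty\le\frac12J^{k-\gamma}$ for all $k\le\ell+1$. This is at most $1$ for $k\le\ell$, and it gives
\[
|g^{(\ell)}(x)-g^{(\ell)}(y)|\le J^{\ell-\gamma}\big(1\wedge J|x-y|\big)\le|x-y|^{\gamma-\ell}.\qedhere
\]
\end{proof}

\subsection{Hiding heteroskedasticity in the mean}

The next lemma is a form of the moment matching bound of \cite{WBCL}. We prove it by the usual convexity argument for quadrature formulas (see \cite{BT}) and the Taylor step of Lindeberg's replacement method.

\begin{lemma}\label{lem:moment}
For each integer $q\ge1$ there are a bounded random variable $G$ and a constant $K_q$ such that, if $\xi\sim N(0,1)$ is independent of $G$, then
\[
d_{TV}\big(\mathrm{Law}(\xi+tG),\,N(0,1+t^2)\big)\le K_qt^q\qquad\text{for all }t\ge0.
\]
\end{lemma}

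\begin{proof}
Let $Z\sim N(0,1)$ be independent of $\xi$. The point $(EZ,\dots,EZ^q)$ lies in the convex hull of $\{(z,\dots,z^q):z\in\R\}$. Otherwise, a weakly separating hyperplane would give a nonconstant polynomial $p(z)=\sum_{k=1}^q\lambda_k(z^k-EZ^k)$ that is nonnegative on $\R$, which contradicts $Ep(Z)=0$. So some $G$ taking finitely many values has the same first $q$ moments as $Z$.

Let $\phi$ be the standard normal density. For a Borel set $F$, put $h(u)=P\{\xi+u\in F\}=\int_F\phi(y-u)\,dy$. Then $|h^{(q)}|\le\int_\R|\phi^{(q)}|<\infty$. The Taylor polynomial of $h$ at $0$ of degree $q-1$ has the same expectation at $tG$ and at $tZ$. Hence
\[
|Eh(tG)-Eh(tZ)|\le\frac{t^q}{q!}\big(E|G|^q+E|Z|^q\big)\int_\R|\phi^{(q)}|.
\]
Since $\xi+tZ\sim N(0,1+t^2)$, taking the supremum over $F$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mean}]
Let $q=\lceil1/\alpha\rceil$ and $\theta=cn^{-\alpha}$, where $c\in(0,1)$ is a small constant. Let $G_0,\dots,G_n$ be independent copies of the variable in Lemma \ref{lem:moment}. Use the priors
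\begin{align*}
H_0&:\ V\equiv1,\quad f(x)=\sum_{i=0}^n\theta\sqrt{x_i}\,G_i\,\psi(nx-i),\\
H_1&:\ V(x)=1+\theta^2x,\quad f\equiv0.
\end{align*}
For small $c$, the random mean lies in $\cH_\alpha$ by Lemma \ref{lem:bump}. The linear variance function lies in $\cH_\beta$ and has $\Delta(V)=c^2n^{-2\alpha}/\sqrt{12}$.

Put $t_i=\theta\sqrt{x_i}\le\theta$. The responses are independent under both $Q_0$ and $Q_1$, with $Y_i=\xi_i+t_iG_i$ and $Y_i\sim N(0,1+t_i^2)$ respectively. Total variation is subadditive over products, so
\[
d_{TV}(Q_0,Q_1)\le(n+1)K_q\theta^q\le2K_qc^q.
\]
This is at most $\eta$ for small $c$, and (\ref{eq:lecam}) applies.
\end{proof}

\subsection{Hiding heteroskedasticity in small bumps}

The next lemma is Ingster's second moment calculation, which is also the route taken in \cite{KK}.

\begin{lemma}\label{lem:signs}
Partition $\{0,\dots,n\}$ into $J$ blocks of size at most $k$, and fix numbers $v_i$ with $|v_i|\le\rho\le\frac12$. Draw independent uniform signs $\kappa_1,\dots,\kappa_J$. Given these, draw independent $Y_i\sim N(0,1+\kappa_jv_i)$, where $j$ is the block of $i$. The law $Q_1$ of $(Y_0,\dots,Y_n)$ and the law $Q_0=N(0,1)^{\otimes(n+1)}$ satisfy
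\[
d_{TV}(Q_0,Q_1)^2\le\exp(Jk^2\rho^4)-1.
\]
\end{lemma}

\begin{proof}
Let $p_v$ be the density of $N(0,1+v)$. For $|u|,|v|\le\frac12$, a Gaussian integral gives $\int p_up_v/p_0=(1-uv)^{-1/2}$. The blocks are independent, so $1+\chi^2(Q_1,Q_0)$ is a product of $J$ factors. Fix a block and put $s=\sum_iv_i^2\le k\rho^2$, with $i$ running over that block. Since $-\log(1-t)\le t+t^2$ for $|t|\le\frac12$ and $\sum_iv_i^4\le s^2$, its factor is
\[
\frac12\prod_i(1-v_i^2)^{-1/2}+\frac12\prod_i(1+v_i^2)^{-1/2}\le e^{s^2/2}\cosh(s/2)\le e^{s^2}\le e^{k^2\rho^4}.
\]
Multiply over the blocks and use $d_{TV}^2\le\chi^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:var}]
Let $J=m\wedge n$, with $m$ as in (\ref{def:m}), and let $\rho=cJ^{-\beta}$ with $0<c\le c(\beta)\wedge\frac12$. Take $f\equiv0$ under both hypotheses. Take $V\equiv1$ under $H_0$, and under $H_1$ take
\begin{equation}\label{eq:bumps}
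V(x)=1+\rho\sum_{j=1}^J\kappa_j\,\psi\big(Jx-j+\tfrac12\big)
\end{equation}
with independent uniform signs $\kappa_j$. By Lemma \ref{lem:bump}, $0\le V\in\cH_\beta$. The $j$th bump is supported in $(\frac{j-1}J,\frac jJ)$ and has integral zero. Therefore $\Delta(V)=\rho(\int_\R\psi^2)^{1/2}$, and
\[
\rho=c\,(m^{-\beta}\vee n^{-\beta})\ge c\,2^{-\beta-1}\big(n^{-\frac{2\beta}{4\beta+1}}+n^{-\beta}\big).
\]

If $J=n$, then $V(x_i)=1$ for every $i$, so $Q_0=Q_1$. If $J<n$, then $J=m$ and $J^{4\beta+1}\ge n^2$. Assign each design point to a cell $[\frac{j-1}J,\frac jJ]$ containing it. Each cell receives at most $n/J+1\le2n/J$ points, so Lemma \ref{lem:signs} gives
\[
d_{TV}(Q_0,Q_1)^2\le\exp\big(4c^4n^2J^{-4\beta-1}\big)-1\le e^{4c^4}-1.
\]
This is at most $\eta^2$ for small $c$, and (\ref{eq:lecam}) applies.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Heteroskedasticity across the design}\label{app:design}

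We prove Theorem \ref{thm:design}. Let $\tilde V$ be the step function equal to $V(x_i)$ on $(\frac i{n+1},\frac{i+1}{n+1})$, an interval whose closure contains $x_i$. Then $\Delta_n(V)=\Delta(\tilde V)$. For continuous $V$, it follows that
\begin{equation}\label{eq:compare}
|\Delta_n(V)-\Delta(V)|\le\|\tilde V-V\|_2\le\sup_{|x-y|\le1/n}|V(x)-V(y)|.
\end{equation}

\subsection{Upper bounds}

If $\beta>0$, then (\ref{eq:compare}) gives $\Delta(V)\ge\Delta_n(V)-M\zeta$, so the test of Theorem \ref{thm:upper} works at separation $(C_\eta+M)\zeta$. If $\beta=0$, then $\zeta\ge1$ and the alternative at separation $2M\zeta$ is empty. This settles unknown noise. It also settles Gaussian noise for $\beta\ge1/4$, where the two rates agree up to a factor of $2$.

It remains to attain $r=n^{-2\alpha}+n^{-1/4}$ for Gaussian noise, assuming only $0\le V\le M$. As in \cite[Section 3]{KK}, we use the Gaussian fourth moment and differences at more than one lag. Split the indices into consecutive triples, discarding at most two. For each pair $e=\{i,j\}$ within a triple, with $i<j$, put
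\[
D_e=Y_j-Y_i,\qquad\delta_e=ED_e,\qquad W_e=V(x_i)+V(x_j),\qquad U_e=ED_e^2=W_e+\delta_e^2.
\]
Then $\delta_e^2\lesssim r$ and $ED_e^4=3U_e^2-2\delta_e^4$. Let a bar denote the average over these pairs, and let $\sd$ denote the corresponding standard deviation. Define
\[
\hat S=\tfrac13\,\overline{D^4}-\big(\overline{D^2}\big)^2.
\]
The triples are independent, so both averages have mean $O(1)$ and variance $O(1/n)$. Thus $\hat S$ is within $O(n^{-1/2})$, in $L^1$, of $\frac13E\overline{D^4}-(E\overline{D^2})^2=\sd(U)^2-\frac23\overline{\delta^4}$. Consequently
\begin{equation}\label{eq:kurtosis}
E|\hat S-\sd(U)^2|\lesssim r^2,\qquad|\sd(U)-\sd(W)|\le\max_e\delta_e^2\lesssim r.
\end{equation}

Put $u_i=V(x_i)-\overline W/2\in[-M,M]$, so that $W_e-\overline W=u_i+u_j$. Apply the identity
\[
(u+v)^2+(v+w)^2+(u+w)^2=u^2+v^2+w^2+(u+v+w)^2
\]
to each triple. There are at most $n+1$ pairs, so
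\[
(n+1)\sd(W)^2\ge\sum_e(W_e-\overline W)^2\ge\sum_{i=0}^nu_i^2-2M^2\ge(n+1)\Delta_n(V)^2-2M^2.
\]
Hence $\sd(U)\ge\Delta_n(V)-O(r)$. Under $H_0$, on the other hand, $\sd(W)=0$ and $\sd(U)\lesssim r$. For a large constant $C$, we thus have $\sd(U)^2\le C^2r^2/4$ under $H_0$ and $\sd(U)^2\ge3C^2r^2/4$ when $\Delta_n(V)\ge Cr$. By (\ref{eq:kurtosis}) and Markov's inequality, the test that rejects when $\hat S>C^2r^2/2$ has risk $O(C^{-2})$, which is at most $\eta$ for large $C$.

\subsection{Lower bounds}

The function $V(x)=1+\theta^2x$ has $\Delta_n(V)^2=\theta^4(n+2)/(12n)\ge\Delta(V)^2$. So the proof of Proposition \ref{prop:mean} gives the term $n^{-2\alpha}$ for every $\beta\ge0$.

If $\beta>1/4$, then $J/n\to0$ in (\ref{eq:bumps}), and (\ref{eq:compare}) gives $|\Delta_n(V)-\Delta(V)|\lesssim\rho J/n=o(\rho)$. For large $n$, the proof of Proposition \ref{prop:var} therefore gives the remaining terms.

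If $\beta\le1/4$, it remains to obtain $n^{-1/4}$ for Gaussian noise and $n^{-\beta}$ for unknown noise, because $n^{-\beta}\ge n^{-2\beta/(4\beta+1)}$. Following \cite[Section 5]{KK}, take $f\equiv0$ and
\[
V(x)=1+\rho\sum_{i=0}^n\kappa_i\,\psi(nx-i),\qquad0<\rho\le cn^{-\beta},\qquad c\le c(\beta)\wedge\tfrac12,
\]
with independent uniform signs. Let $Q_1$ be the resulting law of the data. By Lemma \ref{lem:bump}, $0\le V\in\cH_\beta$. Also $\Delta_n(V)^2=\rho^2(1-\bar\kappa^2)$, where the average sign $\bar\kappa$ has $E\bar\kappa^2=1/(n+1)$. So $\Delta_n(V)\ge\rho/2$ outside an event of prior probability at most $2/n$. Hence, for any null law $Q_0$, the minimax risk at separation $\rho/2$ is at least
\[
1-d_{TV}(Q_0,Q_1)-2/n.
\]

For Gaussian noise, take $\rho=cn^{-1/4}$ and $Q_0=N(0,1)^{\otimes(n+1)}$. Lemma \ref{lem:signs} with blocks of size one gives $d_{TV}(Q_0,Q_1)^2\le e^{2c^4}-1$.

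For unknown noise, take $\rho=cn^{-\beta}$. Under $Q_1$ the responses are i.i.d.\ with mean $0$, variance $1$ and fourth moment $3(1+\rho^2)\le C_\xi$. So $Q_1$ is itself a null law, and we may take $Q_0=Q_1$.

In both cases the risk is at least $1-\eta$ for small $c$ and large $n$. This proves Theorem \ref{thm:design}.\qed

\end{document}
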